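\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PB}{\mathcal{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\title{The volume of two-bridge knots from a folded lens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of March\'e's formula for the volume and the Bloch invariant of a two-bridge knot. The Hopf formula, Fox derivatives and the bar complex are replaced by one observation: the continued fractions in the formula are the vertices of the classical lens-shaped fundamental domain of the knot.
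\end{abstract}

\section{Introduction}

Throughout, $0<q<p$ are coprime odd integers, $K=K(p,q)$ is the corresponding two-bridge knot and $M=S^3\setminus K$. We rely on two classical facts about $K$, see \cite{BZH} and \cite[\S3]{W}.
\begin{enumerate}
\item The quotient of the lens space $L(p,q)$ by complex conjugation is $S^3$, and the branch locus is $K$.
\item If $q>1$, then $M$ is hyperbolic of finite volume. If $q=1$, then $K$ is a torus knot.
\end{enumerate}
We write $V(p,q)=\Vol(M)$, with the usual convention $V(p,1)=0$.

Put $\epsilon_n=(-1)^{\lfloor nq/p\rfloor}$ and, for $x\in\C$, consider the points of $\P^1(\C)$ given by
$$z_0=\infty,\qquad z_n=\frac{P_n(x)}{Q_n(x)}=\epsilon_1x+\cfrac{1}{\epsilon_2x+\cfrac{1}{\cdots+\cfrac{1}{\epsilon_nx}}},$$
where $P_n,Q_n\in\Z[x]$ are coprime. Let $Z_{p,q}$ be the set of roots of $P_{p-1}$, and let $\ell$ be the solution of $\ell q\equiv-1 \pmod{2p}$ with $0<\ell<2p$. Three points play a special role:
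$$b=z_{\ell-1},\qquad c=z_{2p-2},\qquad a=(b^{-1}-c^{-1})^{-1}.$$
With $D$ the Bloch--Wigner dilogarithm, the main result of \cite{M} reads as follows.

\begin{theorem}[March\'e]\label{main}
The volume of the complement of $K(p,q)$ is
\begin{multline*}
V(p,q)=\max_{x\in Z_{p,q}}\sum_{j=1}^{\frac{p-1}{2}}\bigg(
D\Big(\frac{a-z_{2j-2}}{a-z_{2j}}\Big)+D\Big(\frac{z_{2j}}{z_{2j-2}}\Big)\\
+D\Big(\frac{z_{2j-2}(c-z_{2j})}{z_{2j}(c-z_{2j-2})}\Big)
+D\Big(\frac{(c-z_{2j-2})(b-z_{2j})}{(c-z_{2j})(b-z_{2j-2})}\Big)\bigg).
\end{multline*}
\end{theorem}

The four arguments stand for the cross-ratios
$$[y:y':z_{2j-2}:z_{2j}]=\frac{(y-z_{2j-2})(y'-z_{2j})}{(y-z_{2j})(y'-z_{2j-2})}$$
with $(y,y')=(a,\infty),(\infty,0),(0,c),(c,b)$, and a term counts as zero when two of its four points coincide. This is the formula reached at the end of \cite[\S5]{M}. In the statement of \cite[Theorem~1]{M} the second cross-ratio is printed upside down; Remark~\ref{misprint} shows that this misprint has to be corrected.

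Each $x\in Z_{p,q}$ defines a parabolic representation $\rho_x$ of the knot group, and so a Bloch invariant $\beta(\rho_x)$ over the field $\Q(x^2)$. We also prove the Bloch group version of the theorem: $\beta(\rho_x)$ is the sum above with each $D(z)$ replaced by the symbol $[z]$. Both versions come from the shorter formula
\begin{equation}\label{short}
\beta(\rho_x)=\sum_{n=1}^{2p}\,[0,b,z_{n-1},z_n],
\end{equation}
whose right-hand side is an ideal bipyramid with poles $0,b$ and equator $z_1,\dots,z_{2p}$.

Here is the idea. By the first fact above, $(S^3,K)$ is obtained from a lens with $2p$ vertices on its rim by folding each of its two faces in half. Turning once around the axis of the lens, we read the signs $\epsilon_n$ (Section~\ref{lens}). It follows that the lens develops onto our bipyramid, and the general facts of Section~\ref{bloch} give \eqref{short}. Two telescoping sums then turn \eqref{short} into March\'e's expression (Section~\ref{formula}). In \cite{M}, the fundamental class is instead built algebraically: a conjugacy between the relator and its reverse gives an identity for the commutator of the meridian and the longitude, and Fox calculus converts this identity into a $3$-chain of the bar complex. That method can be tried on other knots. Ours is special to two-bridge knots, but it needs none of these steps, nor even the longitude, and it recovers the presentation of the group on the way.

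The ingredients have a long history. The folded lens is due to Minkus \cite{Mi}. Mednykh and Rasskazov realized it geometrically for two-bridge orbifolds, see \cite[\S\S3--5]{HLMR}, where volumes are then computed from the Schl\"afli formula. Petronio and Vesnin \cite{PV} triangulated the Minkus polyhedra to bound the complexity of branched covers. Triangulations in which a link runs through all the vertices are familiar from quantum hyperbolic geometry \cite{BB}, and the representations $\rho_x$ are Riley's \cite{R}. Other ways of computing the volume of a two-bridge knot, starting from a diagram, can be found in \cite{Ts} and \cite{JK}. What we add is the identification of the vertices of the lens with the $z_n$, and the resulting proof of Theorem~\ref{main}.

\section{Folding a lens}\label{lens}

Let $\Sigma$ be the unit sphere of $\C^2$ and $\omega=e^{i\pi/p}$. The half-turns
$$\iota_r(s,t)=(\omega^{2r}\bar s,\ \omega^{2rq}\,\bar t\,),\qquad r\in\Z,$$
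generate a dihedral group $H$ of order $2p$, which acts freely away from their axes. The quotient of $\Sigma$ by the subgroup of order $p$ is $L(p,q)$. Hence $\Sigma/H=S^3$, and $K$ is the image of the axes.

The points $A_n=(\omega^n,0)$ and $B_m=(0,\omega^m)$, with $n,m\in\Z/2p$, divide the two coordinate circles into $2p$-gons $A$ and $B$. We triangulate $\Sigma$ as the join $A*B$. We have
$$\iota_r(A_n)=A_{2r-n},\qquad \iota_r(B_m)=B_{2rq-m},$$
so the axis of $\iota_r$ is the quadrilateral $A_rB_{rq}A_{r+p}B_{rq+p}$. In particular
\begin{equation}\label{knot}
\text{the edge $A_nB_m$ lies over $K$ if and only if }m\equiv nq\pmod p.
\end{equation}
The group $H$ preserves the parity of the indices, and permutes the edges of each polygon simply transitively. Therefore each of the two lenses
$$L=A_0A_1*B,\qquad L'=B_0B_{-1}*A$$
is a fundamental domain. The faces $A_0*B$ and $A_1*B$ of $L$ are folded in half by $\iota_0$ and $\iota_1$. The faces $B_0*A$ and $B_{-1}*A$ of $L'$ are folded in half by $\iota_0$ and $\iota_\ell$, because $\ell q\equiv-1$. The $2p$ tetrahedra
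$$T_n=(B_0,B_{-1},A_n,A_{n+1})$$
of $L'$ form a triangulation of $S^3$, in the loose sense of tetrahedra with faces glued in pairs. In it, $K$ is a union of edges and contains every vertex. The $T_n$ are coherently oriented, and we give $S^3$ their orientation.

Let $G=\pi_1(M)$ act on the universal cover $\tilde M$. The axes meet a lens only in its boundary, so what remains of the lens when they are removed is contractible and can be lifted to $\tilde M$. We fix such lifts $\tilde L$ and $\tilde L'$ which agree on the common tetrahedron $T_0$.

\begin{lemma}\label{walk}
Let $u,v\in G$ be the meridians which pair the two halves of the faces $A_1*B$ and $A_0*B$ of $\tilde L$ respectively, and let $w_n=u^{\epsilon_1}v^{\epsilon_2}u^{\epsilon_3}\cdots$, with $n$ letters. If $u$ and $v$ are suitably oriented, the tetrahedron $T_n$ of $\tilde L'$ lies in $w_n\tilde L$ for all $n\ge0$, and $G=\langle u,v\mid w_{2p}=1\rangle$.
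\end{lemma}

\begin{proof}
The axis of $\iota_n$ cuts the wall $A_n*B$ in two. We co-orient the half $A_n*(B_{nq-p}B_{nq-p+1}\cdots B_{nq})$ in the direction of increasing $\arg s$, and the other half in the opposite direction. This rule is $H$-invariant, since each $\iota_r$ reverses both polygons. It thus co-orients the walls between the translates of $\tilde L$. We orient $u$ and $v$ so that crossing a wall positively leads from $g\tilde L$ to $gu\tilde L$ if $n$ is odd, and to $gv\tilde L$ if $n$ is even.

To go from $T_{n-1}$ to $T_n$, one crosses the triangle $A_nB_{-1}B_0$ with $\arg s$ increasing. This triangle lies in the first half of its wall exactly when $nq\in\{0,\dots,p-1\}$ modulo $2p$. The sign of the crossing is therefore $\epsilon_n$, which proves the first claim.

The manifold $M$ is the disjoint union of the images of the interior of $L$, of two open half-walls, and of the open edge $B_{-1}B_0$. By van Kampen's theorem, $G$ has generators $u,v$ and a single relation, read on a small loop around that edge. We have just seen that this loop reads $w_{2p}$.
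\end{proof}

As $q$ is odd, we have $\epsilon_{n+p}=-\epsilon_n$ for all $n$, and $\epsilon_{p-n}=\epsilon_n$ for $0<n<p$. Setting $w=w_{p-1}$, we get $w_{2p}=wu^{-1}w^{-1}v$, so the relation is the familiar $wu=vw$.

\section{From a triangulation to the volume}\label{bloch}

This section is standard and applies to any knot. For a field $k\subset\C$, let $S_*$ be the acyclic chain complex of the full simplex on the set $\P^1(k)$. Its generators are tuples of points; they are alternating, and zero when a point is repeated. As in \cite{NY}, the pre-Bloch group $\PB(k)$ is the quotient of $S_3$ by $\partial S_4$ and by the action of $\PGL_2(k)$. The class $[y_0,y_1,y_2,y_3]$ of four distinct points depends only on their cross-ratio $z$ and is also written $[z]$. The dilogarithm induces a homomorphism $D:\PB(k)\to\R$, the signed volume of ideal tetrahedra. The vanishing of $\partial S_4$ is the five-term relation, valid for any five points:
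\begin{equation}\label{five}
[y,y',z,z']+[y',y'',z,z']-[y,y'',z,z']=[y,y',y'',z']-[y,y',y'',z].
\end{equation}

In the universal cover of the knot exterior, collapse each boundary component to a point, called a cusp. We get a space $X=\tilde M\cup\{\text{cusps}\}$ with $X/G=S^3/K$. Let $\rho:G\to\PGL_2(k)$ send the meridians to nontrivial parabolic elements. The stabilizer of a cusp $\xi$ is abelian and contains a meridian, so its image fixes exactly one point $\phi(\xi)\in\P^1(k)$. The map $\phi$ is equivariant. Take an ideal triangulation of $M$, lift each tetrahedron to $X$, and list its vertices $\xi_0,\dots,\xi_3$ in positive order. The Bloch invariant of Neumann and Yang \cite{NY} is
\begin{equation}\label{beta}
\beta(\rho)=\sum_{\text{tetrahedra}}[\phi(\xi_0),\phi(\xi_1),\phi(\xi_2),\phi(\xi_3)]\in\PB(k).
\end{equation}
It changes sign with the orientation of $S^3$. The number $D(\beta(\rho))$ is the volume of the representation $\rho$ \cite[\S4]{F}. When $M$ is hyperbolic, it is known that
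\begin{equation}\label{ineq}
|D(\beta(\rho))|\le\Vol(M),\quad\text{with equality if $\rho$ is the holonomy.}
\end{equation}
The equality is in \cite[\S4]{F}. The inequality is the bound by the simplicial volume \cite[Theorem~5.1]{F}, combined with the Gromov--Thurston theorem \cite[Chapter~6]{T}.

\begin{lemma}\label{edges}
Formula \eqref{beta} also holds for any triangulation of $S^3$ in which $K$ is a union of edges and contains every vertex.
\end{lemma}

\begin{proof}
Such a triangulation gives $S^3/K$ a cell structure with one vertex, whose other cells are the simplices not contained in $K$. Lift it to $X$. In the cellular complex $C_*$ of $X$, the group $C_0$ is generated by the cusps, and $C_n$ is a free $\Z[G]$-module for $n>0$. Applying $\phi$ to the vertices of each simplex defines an equivariant map $f:C_*\to S_*$. It is a chain map, because a collapsed edge has both ends at the same cusp and so gives $0$ in $S_1$. The sum \eqref{beta} is the image under $f$ of the fundamental cycle of $X/G$.

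An ideal triangulation gives $f':C'_*\to S_*$ in the same way. An equivariant cellular approximation of the identity of $X$ induces a chain map $h:C_*\to C'_*$ which is the identity in degree $0$ and preserves the fundamental cycle of $X/G$. The maps $f$ and $f'h$ agree in degree $0$, their source is free in higher degrees and their target is acyclic. They are therefore equivariantly homotopic, and the two sums agree in $\PB(k)$.
\end{proof}

\section{From the lens to the formula in the Bloch group}\label{formula}

\subsection{The vertices of the lens}

We first recall Riley's representations \cite{R}. For $x\neq0$, set
$$u=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$
Since $u^{\epsilon}(z)=\epsilon x+z$ and $v^{\epsilon}(z)=1/(\epsilon x+1/z)$, we have
\begin{equation}\label{zn}
z_n=w_n(\infty)\ \text{ for even $n$},\qquad z_n=w_n(0)\ \text{ for odd $n$}.
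\end{equation}
Thus $x\in Z_{p,q}$ if and only if $w(\infty)=0$; note that $0\notin Z_{p,q}$, as $w=1$ when $x=0$. The relation $wu=vw$ forces $w$ to send the fixed point $\infty$ of $u$ to the fixed point $0$ of $v$. Conversely, the matrix $w$ is symmetric, because $v$ is the transpose of $u$ and $\epsilon_{p-n}=\epsilon_n$, and any symmetric matrix with upper left entry $0$ satisfies $wu=vw$. So these matrices define a representation $\rho_x$ of $G$ exactly when $x\in Z_{p,q}$. For $q>1$, the holonomy sends $u$ and $v$ to parabolic elements with distinct fixed points, hence it is conjugate to some $\rho_x$.

Fix $x\in Z_{p,q}$, and let $G$ act on $\P^1(\C)$ through $\rho_x$. In the coordinate $xz$, the maps $u,v$ and the points $z_n$ are defined over $k=\Q(x^2)$, so all the identities below hold in $\PB(k)$. Since $w_{2p}=1$, we may index the $z_n$ by $\Z/2p$. From $w_{2p-1}=v^{-1}$ we get
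$$z_{-1}=0,\qquad c=z_{-2}=v^{-1}(\infty)=-1/x,\qquad a=v(b).$$

\begin{proposition}\label{vertices}
The map $\phi$ sends the vertices $B_0$, $B_{-1}$ and $A_{n+1}$ of $\tilde L'$ to $0$, $b$ and $z_n$. Moreover, if $(m,y)$ is $(-1,0)$ or $(\ell-1,b)$, there is $g\in G$ such that
\begin{equation}\label{fold}
z_m=z_{m+p}=y,\qquad g(z_{m+d})=z_{m-d}\quad\text{for }0\le d\le p.
\end{equation}
In the first case, $g=v^{-1}$.
\end{proposition}

\begin{proof}
The poles $A_1$ and $A_0$ of $\tilde L$ lie on the folds, so they are fixed by $u$ and $v$ respectively, and $\phi$ sends them to $\infty$ and $0$. By Lemma~\ref{walk}, the vertex $A_{n+1}$ of $\tilde L'$ is the image under $w_n$ of the pole whose index has the parity of $n+1$. By \eqref{zn}, it is sent to $z_n$.

By \eqref{knot}, the edges joining $B_0$ to $A_0$ and $A_p$ lie over $K$, and so do the edges joining $B_{-1}$ to $A_\ell$ and $A_{\ell+p}$. The two ends of such an edge are the same cusp. Hence $B_0$ is sent to $z_{-1}=z_{p-1}=0$, and $B_{-1}$ is sent to $z_{\ell-1}=z_{\ell+p-1}=b$.

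For $r=0$ or $\ell$, the half-turn $\iota_r$ identifies the two halves of a face of $L'$. Their lifts in $\tilde L'$ thus differ by some $g\in G$, which takes $A_{r+d}$ to $A_{r-d}$ for $0\le d\le p$. This is \eqref{fold} with $m=r-1$. If $r=0$, then $g$ takes the central edge $A_0A_1$ of $\tilde L$ to the central edge $A_0A_{-1}$ of $w_{2p-1}\tilde L$, so $g=w_{2p-1}=v^{-1}$.
\end{proof}

The tetrahedron $T_n$ therefore contributes $[0,b,z_{n-1},z_n]$ to \eqref{beta}, and Lemma~\ref{edges} proves formula \eqref{short}.

\subsection{Proof of the theorem}

We first remove the odd vertices from \eqref{short}. Apply \eqref{five} to the points $z_{n-1},z_n,z_{n+1},0,b$ and sum over the odd $n\in\Z/2p$. Exchanging the first two entries of a symbol with the last two is an even permutation, so we obtain
$$\beta(\rho_x)-\sum_{j\in\Z/p}[0,b,z_{2j-2},z_{2j}]=E(b)-E(0),\qquad E(y)=\sum_{n\text{ odd}}[z_{n-1},z_n,z_{n+1},y].$$
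Both $E(0)$ and $E(b)$ vanish by \eqref{fold}. Indeed, a term with $n\equiv m\pmod p$ has a repeated point. The other terms come in pairs $n=m\pm d$ with $0<d<p$. The map $g$ fixes $y$ and sends the first triple of a pair to the second one in reverse order, so the two terms cancel. Hence
\begin{equation}\label{even}
\beta(\rho_x)=\sum_{|j|\le\frac{p-1}{2}}[0,b,z_{2j-2},z_{2j}].
\end{equation}

Now put $J(y,y')=\sum_{j=1}^{(p-1)/2}[y,y',z_{2j-2},z_{2j}]$. Since $z_0=\infty$ and $z_{p-1}=0$, relation \eqref{five} telescopes to
$$J(y,y')+J(y',y'')-J(y,y'')=[y,y',y'',0]-[y,y',y'',\infty].$$
Taking $(y,y',y'')=(0,c,b)$ and $(a,\infty,0)$, we find
\begin{align*}
J(0,c)+J(c,b)&=J(0,b)+[0,b,z_{-2},z_0],\\
J(a,\infty)+J(\infty,0)&=J(a,0)=\sum_{j=1}^{(p-1)/2}[0,b,z_{-2j-2},z_{-2j}].
\end{align*}
For the last equality we applied $v^{-1}$, which sends $a$ to $b$, fixes $0$, and by \eqref{fold} sends $z_n$ to $z_{-n-2}$ for $0\le n\le p-1$. The first line is the part $j\ge0$ of \eqref{even}, and the second line is the part $j<0$. Therefore
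$$\beta(\rho_x)=J(a,\infty)+J(\infty,0)+J(0,c)+J(c,b),$$
which is the Bloch group version of Theorem~\ref{main}.

It remains to see that $V(p,q)$ is the maximum of $D(\beta(\rho_x))$ over $Z_{p,q}$. Replacing $x$ by $\bar x$ changes the sign of this number, so we may as well maximize its absolute value. If $q>1$, the holonomy is among the $\rho_x$ and we conclude by \eqref{ineq}. If $q=1$, the recurrence $P_n=xP_{n-1}+P_{n-2}$ shows that $P_{p-1}$ is the characteristic polynomial of a real antisymmetric tridiagonal matrix. Then $x^2$ is real, so all the cross-ratios are real and $D$ vanishes on them. This proves Theorem~\ref{main}.\qed

\begin{remark}
For the figure-eight knot $K(5,3)$ we have $\ell=3$ and $P_4=x^4-x^2+1$. By \eqref{fold}, only the terms $n=1$ and $n=6$ of \eqref{short} survive. Their cross-ratios are $x^{-2}$ and $1-x^2$, both equal to $e^{i\pi/3}$ for a suitable root. We recover the two regular ideal tetrahedra.
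\end{remark}

\begin{remark}\label{misprint}
For $K(7,3)$ we have $\ell=9$ and $P_6=x^6+x^4+2x^2+1$. At $x^2\approx-0.2151-1.3071i$, the four families of terms in Theorem~\ref{main} contribute about $0$, $0.47$, $0.60$ and $1.76$. The total is the known volume $2.83$. The conjugate value of $x^2$ gives the opposite numbers, and the real value gives zeros. With $D(z_{2j-2}/z_{2j})$ as the second term, the maximum would be about $1.89$.
\end{remark}

\end{document}
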